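\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sg}{\varsigma}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Stationary Solutions and Vibration Absorption\\ for a Noisy Autoparametric System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A block driven by white noise carries a pendulum whose purpose is to absorb its vibrations. We classify the long time behavior of the full nonlinear system in terms of two Lyapunov exponents, $\lambda_0$ for the hanging pendulum and $\lambda_\pi$ for the inverted one. A stationary solution with a moving pendulum exists if and only if both are positive. Baxendale and Namachchivaya conjectured that the sign of $\lambda_0$ alone decides the long time behavior. We prove this for a lightly damped pendulum at every noise intensity, and show that it is false in general. We then prove that the pendulum does absorb vibration. Whatever its mass and tuning, all stationary moments stay bounded as the damping of the block decreases to zero. At 2:1 resonance, in a limit of light damping, the mean amplitude of the block saturates at an explicit level which does not depend on the noise intensity.
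\end{abstract}

\noindent Keywords: autoparametric system, stationary measure, Lyapunov exponent, degenerate damping, saturation.

\section{Introduction}

An autoparametric absorber is a pendulum hung from a block which vibrates vertically. The forcing acts only on the block, and the pendulum can remain vertical for ever. The device works when this state is unstable, so that the pendulum starts to swing and draws energy from the block. In dimensionless form, with white noise forcing, the equations of motion are
\begin{equation}\label{sys}
\begin{split}
\ddot\eta+2\zeta_1\dot\eta+\chi^2\eta-R\bigl(\ddot\theta\sin\theta+\dot\theta^2\cos\theta\bigr)&=\nu\dot W,\\
\ddot\theta+2\zeta_2\dot\theta+(\kappa^2-\ddot\eta)\sin\theta&=0,
\end{split}
\end{equation}
see \cite{HMG,BN}. Here $\eta$ is the displacement of the block, $\theta$ is the angle of the pendulum, and $W$ is a standard Wiener process. The frequencies $\chi,\kappa$, the damping coefficients $\zeta_1,\zeta_2$ and the noise intensity $\nu$ are positive unless stated otherwise, and $R\in(0,1)$ is the mass ratio.

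For $j=0$ and $j=\pi$ there is a \emph{single mode solution} with $\theta\equiv j$ and $\eta=\bar\eta$, where
\begin{equation}\label{bareta}
\ddot{\bar\eta}+2\zeta_1\dot{\bar\eta}+\chi^2\bar\eta=\nu\dot W.
\end{equation}
Linearizing the pendulum equation along it gives
\begin{equation}\label{lin}
\ddot\varphi+2\zeta_2\dot\varphi+\sg(\kappa^2-\ddot{\bar\eta})\varphi=0,\qquad \sg=\cos j,
\end{equation}
with Lyapunov exponent $\lambda_j=\lim_{t\to\infty}t^{-1}\log|(\varphi(t),\dot\varphi(t))|$.

Baxendale and Namachchivaya \cite{BN} proved that \eqref{sys} is well posed and found the small noise asymptotics of $\lambda_0$. They also made the following conjecture \cite[Section 2]{BN} about solutions which do not start with the pendulum at rest in a vertical position. If $\lambda_0<0$, they all converge to the hanging single mode solution. If $\lambda_0>0$, they all converge to a stationary solution in which the pendulum moves. Chen, Hong and Wang \cite{CHW} recently studied random attractors and discretizations of \eqref{sys}, and they record that the existence of this stationary solution is still unproved.

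For a diffusion with a fixed point, Baxendale \cite{Bax} showed that the sign of the exponent distinguishes transience, null recurrence and positive recurrence, building on \cite{BS}. Non-compact invariant sets are treated by Coti Zelati and Hairer \cite{CZH} for the Lorenz system, and in general by the theory of stochastic persistence and extinction \cite{Ben,FS,BHT}. These latter results require a non-zero exponent. Nguyen and Strickler \cite{NS} treat a zero exponent in a class of population models.

An exponent does not say how much vibration is absorbed. With periodic forcing at 2:1 resonance the classical answer is \emph{saturation}: above the threshold, the amplitude of the block no longer depends on the forcing \cite{HB,NMM}. With random forcing the question has been studied by moment closure and simulation. Saturation was reported for narrow band forcing in \cite{CMBL}, and was not found for broad band forcing in \cite{CK}.

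\medskip

This paper has four main results.

Theorem \ref{thm class} classifies the long time behavior of \eqref{sys} for all parameter values according to the sign of $\min(\lambda_0,\lambda_\pi)$, including the value zero.

Theorem \ref{thm inv} concerns the sign of $\lambda_\pi$. It shows that the conjecture is true for small $\zeta_2$, uniformly over all $\nu>0$. It also shows that the conjecture is false in general, because the noise can stabilize the inverted pendulum.

Theorem \ref{thm abs} shows that the absorber works. With the pendulum at rest the mean square velocity of the block is $\nu^2/4\zeta_1$, which blows up as $\zeta_1\to0$. With the pendulum moving, all moments stay bounded, and there is a stationary solution even when $\zeta_1=0$. No resonance is assumed, and no other parameter needs to be small.

Theorem \ref{thm sat} gives a saturation law for white noise forcing. If $\chi=2\kappa$ then, in an iterated limit with $\zeta_1\ll\zeta_2\ll1$,
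\begin{equation}\label{sat intro}
\text{mean amplitude of the block}\ \sim\ \frac1\kappa\min\Bigl(\nu\sqrt{\frac{\pi}{32\zeta_1}},\ \zeta_2\Bigr).
\end{equation}

The results are stated in Sections \ref{sec class}--\ref{sec sat} and proved in Sections \ref{pf reg}--\ref{pf sat}. The last three theorems all use one explicit test function, introduced in Section \ref{sec saddle}, which measures how the noise pushes a solution off the stable direction of a saddle.

\section{Long time behavior of the nonlinear system}\label{sec class}

The state is $U=(\eta,\dot\eta,\theta,\dot\theta)\in N=\R^2\times\R/(2\pi\Z)\times\R$. We write $v=(\eta,\dot\eta)$, $\bar v=(\bar\eta,\dot{\bar\eta})$ and $\|U\|^2=|v|^2+\dot\theta^2$. The single mode solutions lie in the invariant planes $N_j=\{\theta=j,\dot\theta=0\}$, each of which carries a Gaussian stationary measure $\mu_j$. Put $N^\circ=N\setminus(N_0\cup N_\pi)$. Throughout the paper we use the notation
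\[
y=\sin\theta,\quad m=1-Ry^2,\quad p=\dot\eta-Ry\dot\theta,\quad w=m\dot\theta,\quad a=-\chi^2\eta-2\zeta_1\dot\eta .
\]
Then \eqref{sys} is the stochastic differential equation
\begin{equation}\label{sde}
\begin{aligned}
d\eta&=(p+Ry\dot\theta)\,dt,&\qquad dp&=a\,dt+\nu\,dW,\\
d\theta&=(w/m)\,dt,& dw&=-\bigl(2\zeta_2\dot\theta+(\kappa^2+R\dot\theta^2\cos\theta)y\bigr)dt+y\,dp,
\end{aligned}
\end{equation}
whose It\^o and Stratonovich forms agree. We denote its generator by $\LL$ and its semigroup by $P_t$. The energy $E=\frac12(p^2+Rm\dot\theta^2+\chi^2\eta^2)+R\kappa^2(1-\cos\theta)$ satisfies
\begin{equation}\label{energy}
dE=\Bigl(-2\zeta_1\dot\eta^2-2R\zeta_2\dot\theta^2+\frac{\nu^2}{2m}\Bigr)dt+\nu\dot\eta\,dW,
\end{equation}
so solutions exist for all time, also when $\zeta_1=0$.

For the linear system (\ref{bareta},\ref{lin}) with $(\varphi,\dot\varphi)\ne0$, let $\bar\psi$ be the polar angle of $(\varphi,\dot\varphi)$. Then $\bar z=(\bar v,\bar\psi)$ is a diffusion on $M=\R^2\times\R/(2\pi\Z)$.

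\begin{proposition}\label{prop reg}
(i) Let $\zeta_1\ge0$. Solutions starting in $N^\circ$ stay in $N^\circ$. They have a smooth transition density, and $P_t(U,O)>0$ for all $t>0$, $U\in N^\circ$ and non-empty open $O$. There is at most one stationary probability measure on $N^\circ$. If it exists, it has a smooth density and full support, and it is the total variation limit of $P_t(U,\cdot)$ for each $U\in N^\circ$.

(ii) Let $\zeta_1>0$, $\zeta_2\ge0$ and $j\in\{0,\pi\}$. For $t>0$ the vector $(\bar v,\varphi,\dot\varphi)(t)$ has a density. The process $\bar z$ has a unique stationary probability measure $\Pi_j$. It has a density, and whenever $|h(v,\psi)|\le1+|v|$,
\begin{equation}\label{mix}
\Bigl|\E h(\bar z_t)-\int h\,d\Pi_j\Bigr|\le C(1+|\bar v_0|)e^{-ct}.
\end{equation}
\end{proposition}

The process $\log|(\varphi,\dot\varphi)|$ has a bounded diffusion coefficient and a drift $Q_j(\bar z)$ which is affine in $\bar v$. So, as in \cite[Section 4]{BN}, the limit $\lambda_j$ exists almost surely for every initial condition, and $\lambda_j=\int Q_j\,d\Pi_j$.

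\begin{theorem}\label{thm class}
Let $\lambda_*=\min(\lambda_0,\lambda_\pi)$ and $U_0\in N^\circ$. There is a stationary probability measure $\mu$ on $N^\circ$ if and only if $\lambda_*>0$. More precisely:

(i) If $\lambda_*>0$ then $\mu$ has moments of all orders, and the law of $U_t$ converges to $\mu$ exponentially fast in total variation.

(ii) If $\lambda_*=0$ then the process is null recurrent. Almost surely it visits every non-empty open set at arbitrarily large times, but
\[
\frac1t\int_0^t\E\bigl[\sin^2\theta(s)+\dot\theta^2(s)\bigr]ds\to0\quad\text{as }t\to\infty.
\]

(iii) If $\lambda_*<0$ then almost surely there is $j\in\{0,\pi\}$ with $\lambda_j<0$ such that
\[
\lim_{t\to\infty}\frac1t\log\bigl|(\theta(t)-j,\dot\theta(t))\bigr|=\lambda_j\qquad\text{and}\qquad|v(t)-\bar v(t)|\to0 .
\]
Here $\theta-j$ is taken in $(-\pi,\pi]$, and $\bar v$ is any solution of \eqref{bareta} driven by the same $W$. Each $j$ with $\lambda_j<0$ occurs with positive probability.
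\end{theorem}

Thus the ergodic stationary measures are $\mu_0,\mu_\pi,\mu$ if $\lambda_*>0$, and $\mu_0,\mu_\pi$ otherwise.

\section{Stability of the inverted single mode solution}\label{sec inv}

By Theorem \ref{thm class}, the conjecture of \cite{BN} holds whenever $\lambda_\pi>0$, and fails whenever both exponents are negative. Both situations occur.

\begin{theorem}\label{thm inv}
(i) Fix $\chi$ and $\kappa$. Uniformly for $\nu\le1$ and bounded $\zeta_1,\zeta_2$,
\[
\lambda_\pi=\sqrt{\kappa^2+\zeta_2^2}-\zeta_2+O(\nu/\zeta_1).
\]

(ii) Given $\chi,\kappa,\zeta_1$ there is $\zeta_2^*>0$ such that $\lambda_\pi>0$ for all $\zeta_2\le\zeta_2^*$ and all $\nu>0$.

(iii) Suppose $\nu^2>4\zeta_1\kappa^2$, and rescale $\chi\rightsquigarrow\chi/\eps$, $\zeta_1\rightsquigarrow\zeta_1/\eps$, $\nu\rightsquigarrow\nu/\sqrt\eps$. Then $\lambda_0<0$ and $\lambda_\pi<0$ for all small $\eps$.
\end{theorem}

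Part (iii) is a random form of Kapitza's effect \cite{Kap}. For a pivot with prescribed rapid random motion this effect was studied by Ovseyevich \cite{Ovs}.

\begin{corollary}\label{cor conj}
(i) Suppose $\zeta_2\le\zeta_2^*$ and $\nu>0$. If $\lambda_0<0$, every solution starting in $N^\circ$ converges almost surely to the hanging single mode solution. If $\lambda_0=0$, it is null recurrent. If $\lambda_0>0$, its law converges to the unique stationary probability measure on $N^\circ$.

(ii) In the setting of Theorem \ref{thm inv}(iii) we have $\lambda_0<0$, and yet every solution starting in $N^\circ$ converges to the inverted single mode solution with positive probability.
\end{corollary}

For the scaling $\nu\rightsquigarrow\eps\nu$, $\zeta_2\rightsquigarrow\eps^2\zeta_2$ it is shown in \cite[Section 6]{BN} that $\lambda_0=\eps^2\zeta_2(\nu^2/\nu_c^2-1)+O(\eps^4)$, where
\[
\nu_c^2=\frac{\zeta_2\bigl[(\chi^2-4\kappa^2)^2+16\zeta_1^2\kappa^2\bigr]}{2\kappa^2}.
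\]
By Corollary \ref{cor conj}(i), this linear stability boundary is also the limiting boundary for the existence of $\mu$.

\begin{remark}
We do not decide whether $\lambda_\pi\le0<\lambda_0$ can occur for some $\zeta_2>\zeta_2^*$. By Theorem \ref{thm class}, the half of the conjecture concerning $\lambda_0>0$ fails at such parameter values, if there are any, and at no others.
\end{remark}

\section{Small block damping}\label{sec abs}

When $\zeta_1=0$ the noise acts on an undamped oscillator, and the mean energy of a single mode solution grows linearly in time. The only way to lose energy is through the pendulum.

\begin{theorem}\label{thm abs}
Fix $\chi,\kappa,\zeta_2,\nu>0$ and $R\in(0,1)$. There is $\zeta_1^*>0$ such that for every $\zeta_1\in[0,\zeta_1^*]$ there is a unique stationary probability measure $\mu$ on $N^\circ$. The law of every solution starting in $N^\circ$ converges to $\mu$ in total variation, and
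\[
\sup_{0\le\zeta_1\le\zeta_1^*}\int\|U\|^k\,d\mu<\infty\qquad\text{for every }k\ge1.
\]
\end{theorem}

So the moving pendulum multiplies the mean square response of the block by a factor $O(\zeta_1)$. By \eqref{energy} the mean input power is at least $\nu^2/2$, and the pendulum dissipates a fraction $1-O(\zeta_1)$ of it.

\begin{remark}
Stationary measures for partially damped equations with quadratic nonlinearities were constructed by Bedrossian and Liss \cite{BL}, see also \cite{BBCL}. We share their idea of using instability at high energy. Here the undamped set $N_0\cup N_\pi$ is invariant for the stochastic equation itself. The dissipation over a fixed time can therefore be arbitrarily small at any energy, and the distance to this set has to enter the Lyapunov function.
\end{remark}

\section{Resonance and saturation}\label{sec sat}

For $U_0\in N^\circ$ define the mean amplitude of the block by
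\[
\mathcal A=\lim_{t\to\infty}\frac1t\int_0^t\E\sqrt{\eta^2(s)+\dot\eta^2(s)/\chi^2}\;ds.
\]
By Theorem \ref{thm class} the limit exists and does not depend on $U_0$. It is an integral against $\mu$ if $\lambda_*>0$. Otherwise it takes the single mode value $\sqrt{\pi/2}\;\nu/(2\chi\sqrt{\zeta_1})$.

\begin{theorem}\label{thm sat}
Fix $\kappa$, $R$ and $s>0$, and let
\[
\chi=2\kappa,\qquad\zeta_2=\eps,\qquad\zeta_1=\delta\eps,\qquad\nu=s\,\zeta_2\sqrt{32\zeta_1/\pi}.
\]
Then
\[
\lim_{\delta\to0}\ \limsup_{\eps\to0}\ \Bigl(\Bigl|\frac{\lambda_0}{\zeta_2}-(s-1)\Bigr|+\Bigl|\frac{\kappa\mathcal A}{\zeta_2}-\min(s,1)\Bigr|\Bigr)=0.
\]
\end{theorem}

This is the precise form of \eqref{sat intro}. To first order, $\zeta_2/\kappa$ is the amplitude at which a periodic motion of the pivot with frequency $2\kappa$ destabilizes the pendulum. Thus the deterministic saturation level persists under white noise forcing, as the mean of a random amplitude. The limit for $\lambda_0$ is the average of the frozen growth rates, as in the theorem of Hairer and Stacy \cite{HS} on slowly driven linear systems.

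\section{Proof of Proposition \ref{prop reg}}\label{pf reg}

In the proofs, $C$ and $c$ are positive constants which may change from line to line, and $\|\cdot\|_k$ is the $L^k(\PP)$ norm. We write $\br x=(1+|x|^2)^{1/2}$ and $\br U=(1+\|U\|^2)^{1/2}$.

Let $I$ be a non-empty subset of $\{0,\pi\}$ and $N_I=\bigcup_{j\in I}N_j$. Choose a smooth function $\omega_I$ on the circle which equals $(\theta-j)^2$ when $|\theta-j|\le1$, $j\in I$, and exceeds $1$ elsewhere. We measure the distance to $N_I$ by $\rho=(\omega_I(\theta)+\dot\theta^2)^{1/2}$. Since $|y|+|\omega_I'|\le C\rho$, equation \eqref{sde} gives
\begin{equation}\label{logrho}
d\log\rho=O(\br U)\,dt+O(1)\,dW.
\end{equation}
In particular $N^\circ$ is invariant.

\subsection{Hypoellipticity}

Use the coordinates $(u,\eta,\theta,q)$, where $u=\dot\eta$ and $q=\dot\theta-u\sin\theta$. The noise vector field is $V_1=(\nu/m)\partial_u$. Up to a multiple of $\partial_u$, the drift $V_0$ is $Y_0+uY_1+u^2Y_2$, where
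\begin{equation}\label{Y}
\begin{split}
Y_0&=q\,\partial_\theta-(2\zeta_2q+\kappa^2\sin\theta)\partial_q,\\
Y_1&=\partial_\eta+\sin\theta\,\partial_\theta-(q\cos\theta+2\zeta_2\sin\theta)\partial_q,\\
Y_2&=-h\,\partial_q,\qquad h=\sin\theta\cos\theta.
\end{split}
\end{equation}
Let $\mathcal M$ be the $C^\infty$ module generated by the ideal of $V_1$ in the Lie algebra of $V_0,V_1$. It is closed under brackets with its own elements and with $V_0$. It contains $\partial_u$, and two brackets of $V_0$ with $\partial_u$ show that it contains $Y_1$ and $Y_2$. Hence it is closed under brackets with $Y$, for $Y=Y_0$ and for $Y=Y_0+Y_1$. So it contains
\[
h\,\partial_q,\qquad(Yh)\partial_q+h[Y,\partial_q],\qquad(Y^2h)\partial_q+2(Yh)[Y,\partial_q]+h[Y,[Y,\partial_q]].
\]
Now $[Y,\partial_q]+\partial_\theta$ is a multiple of $\partial_q$. So these three fields span $\partial_q$ and $\partial_\theta$ wherever $h\ne0$ or $Yh\ne0$. At a point of $N^\circ$ with $h=0$, the two values of $Yh$ are $\pm q$ and $\pm(q+\sin\theta)$, which are not both zero. Together with $\partial_u$ and $Y_1$ this gives the parabolic H\"ormander condition on $N^\circ$.

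The same calculation applies to the linear system, with $\sin\theta$ and $\cos\theta$ replaced by $\sg\varphi$ and $\sg$. The condition then passes to its quotient $\bar z$.

\subsection{Controllability}

By the first equation in \eqref{sys}, we may regard $\ddot\eta$ as the control. Any two states of the pendulum other than $(0,0)$ and $(\pi,0)$ can be joined in any positive time. Indeed, choose a smooth path $\theta(t)$ joining them which meets $\pi\Z$ finitely often, and which near each such time is a non-constant solution of $\ddot\theta+2\zeta_2\dot\theta=0$. Then the control $\ddot\eta=\kappa^2+(\ddot\theta+2\zeta_2\dot\theta)/\sin\theta$ is smooth.

Use such controls on the first and last thirds of a given time interval. It then suffices to move $v$ approximately between any two values during the middle third, with the pendulum at rest at $\pi/2$ at both ends. Writing $\tan(\theta/2)=e^x$, we get
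\[
\ddot\eta=\kappa^2+\ddot x+2\zeta_2\dot x-\dot x^2\tanh x.
\]
Take $x(t)=\sum_{i=1}^2c_i\eps^{1/3}\phi((t-t_i)/\eps)$, where $t_1\ne t_2$ are interior times and $\phi\ge0$ is a smooth bump with $\int\phi\,\phi'^2=1$. As $\eps\to0$, we have $\ddot\eta\to\kappa^2-\sum c_i^3\delta_{t_i}$ as distributions. By the choice of $c_1,c_2\in\R$, the limiting increments of $\eta$ and $\dot\eta$ are arbitrary.

For $\bar z$, take $\ddot{\bar\eta}=h_0+\alpha h_1$, where $h_0$ steers $\bar v$ to its target and $h_1\not\equiv0$ is smooth with $\int h_1\,dt=\int th_1\,dt=0$. Since $h_1$ takes both signs, Sturm's comparison theorem shows that the number of zeros of $\varphi$ tends to infinity with $\alpha$. So the final value of the lifted angle $\bar\psi$ tends to $-\infty$, and it takes every value modulo $2\pi$. This is the argument of \cite[Section 8]{BN}.

\subsection{Transition probabilities}

By \cite[Theorem 3]{IK} the transition densities are smooth, so the processes are strong Feller. By the support theorem \cite{SV}, the transition probabilities of $U$ and of $\bar z$ charge all non-empty open sets. The rest of (i) follows from hypoellipticity and Doob's theorem \cite{KS}.

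It also follows that compact sets are \emph{small}: on such a set, the time one transition probabilities dominate a common non-zero measure. We will use Harris' theorem in the following form \cite{HM}. Suppose a Markov kernel $P$ satisfies $PV\le\vartheta V+C$, where $\vartheta<1$ and $V\ge0$ has small sublevel sets. Then $P$ has a unique invariant probability measure $\Pi$, and $|P^nh-\int h\,d\Pi|\le Ce^{-cn}(1+V)$ whenever $|h|\le1+V$. Taking for $V$ a norm of $\bar v$ in which the unforced oscillator contracts gives (ii). \qed

\section{Proof of Theorem \ref{thm class}}\label{pf class}

\subsection{Moment estimates}

By \cite[Proposition 7.1]{BN}, for small $\alpha>0$ the function $F=1+E+\alpha\eta p$ satisfies $c\br U^2\le F\le C\br U^2$ and $\LL F\le C-cF$. Its diffusion coefficient is $O(\sqrt F)$. Hence $\LL F^k\le C_k-cF^k$, and
\begin{equation}\label{poly}
\|\br{U_t}\|_k\le C_k\br{U_0}\qquad\text{for all }t\ge0.
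\end{equation}
There are also $c_0,\beta>0$ with the following property. If $0<\gamma\le2\beta$ and $\gamma_s=\gamma e^{c_0(s-t)}$, then $\exp(\gamma_sF(U_s)-C\int_0^s\gamma_r\,dr)$ is a supermartingale on $[0,t]$. Thus
\begin{equation}\label{expm}
\E\exp\bigl(\gamma F(U_t)\bigr)\le C\exp\bigl(\gamma e^{-c_0t}F(U_0)\bigr).
\end{equation}
Put $H=e^{\beta F}$. Then $\LL H\le C$ and $P_1H\le CH^{1-c}$. In particular, for large $b$, almost surely $\|U_n\|\le b$ for infinitely many integers $n$.

\subsection{Comparison with the linear system}

Near $N_j$ write $(\theta-j,\dot\theta)=r(\cos\psi,\sin\psi)$, $z=(v,\psi)$ and $S_t=\log(r_t/r_0)$. While $r\le1$, the triple $(z,r,S)$ solves an equation whose coefficients are smooth functions of $(z,r)\in M\times[0,1]$. The drift is affine in $v$, and the diffusion coefficient does not depend on $v$. For $r_0=0$ this equation describes the linear system: its solution is $(\bar z,0,\bar S)$, where $\bar S_t$ is the increment of $\log|(\varphi,\dot\varphi)|$ on $[0,t]$.

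\begin{lemma}\label{lem couple}
Let $n$ be a large real number and $\delta\le e^{-n^3}$. Consider two solutions with the same noise, such that $|v_0|,|v_0'|\le n$ and $r_0,r_0',|z_0-z_0'|\le\delta$. With probability at least $1-e^{-n}$,
\[
r_t,r_t'<1\quad\text{and}\quad|z_t-z_t'|+|S_t-S_t'|\le\sqrt\delta\qquad\text{for all }t\le n.
\]
\end{lemma}

\begin{proof}
Since $\LL H\le C$, for a suitable constant $K$ the probability that $|v|$ or $|v'|$ reaches $Kn$ by time $n$ is at most $e^{-n^2}$. Stop when this happens, or when $r$ or $r'$ reaches $1$. Before that time the drift has Lipschitz constant $Cn$ and the diffusion coefficient has Lipschitz constant $C$. Put $\Delta=|z-z'|^2+|S-S'|^2+r^2+r'^2$. Then the stopped process $e^{-Cnt}\Delta_t$ is a supermartingale. So $\Delta$ reaches $\delta/2$ by time $n$ with probability at most $6\delta e^{Cn^2}\le e^{-n^2}$.
\end{proof}

By \eqref{mix} the function $f_j(z)=\lim_{t\to\infty}(\E^z\bar S_t-\lambda_jt)$ is well defined, and the error at time $t$ is at most $C\br ve^{-ct}$. It satisfies
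\begin{equation}\label{poisson}
|f_j(z)|\le C\br v,\qquad f_j(z)=\E^z\bigl[\bar S_1+f_j(\bar z_1)\bigr]-\lambda_j.
\end{equation}
Use the approximation at time $n$, Lemma \ref{lem couple}, and the bound $\|\bar S_n\|_2\le Cn\br v$. For large $n$ we obtain
\begin{equation}\label{modulus}
|f_j(z)-f_j(z')|\le e^{-cn}\qquad\text{if }|v|,|v'|\le n\text{ and }|z-z'|\le e^{-n^3}.
\end{equation}

Now fix $I$ and $\rho$ as in Section \ref{pf reg}. For $U\notin N_I$, let $j=j(U)$ be an element of $I$ nearest to $\theta$, and define $z$ as above with $\theta-j\in(-\pi,\pi]$. For the solution with $U_0=U$ put
\[
\Phi(U)=-\log\rho-f_j(z),\qquad D=\Phi(U_1)-\Phi(U_0).
\]

\begin{proposition}\label{prop D}
For all $U\notin N_I$ and $k\ge1$,
\begin{gather}
\|D\|_k\le C_k\br U,\qquad\E\bigl[e^{k|D|}H(U_1)\bigr]\le C_kH(U)^{1-c},\label{D1}\\
|\E D+\lambda_j|\le C\br\Phi^{-2}\br U^{13}.\label{D2}
\end{gather}
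Moreover, for each $b$ we have $\liminf\E D^2>0$ as $\Phi(U)\to\infty$ with $\|U\|\le b$.
\end{proposition}

\begin{proof}
By \eqref{logrho} and \eqref{poisson}, $|D|$ is at most $C(\br{U_0}+\br{U_1}+\int_0^1\br{U_t}dt)$ plus the modulus of a stochastic integral with bounded integrand. So \eqref{poly} gives the first bound, and \eqref{expm} gives $\E e^{k|D|}\le C_{k,\eps}H(U)^\eps$ for every $\eps>0$. Since $\|H(U_1)\|_2\le CH(U)^{\exp(-c_0)}$, the Cauchy--Schwarz inequality completes \eqref{D1}.

Start the linear system at $z$ with the same noise, and put $\bar D=f_j(z)-f_j(\bar z_1)-\bar S_1$. Then $\E\bar D=-\lambda_j$ and $\|\bar D\|_k\le C_k\br U$. With $\ell=-\log\rho(U)$, we claim that
\begin{equation}\label{DD}
\|D-\bar D\|_2\le C\br\ell^{-2}\br U^{11}.
\end{equation}
Suppose first that $\ell$ is large and $\br U\le\ell^{1/5}$. Apply Lemma \ref{lem couple} with $n=\ell^{1/4}$ and $\delta=e^{-n^4}$, and then \eqref{modulus} at time $1$. By \eqref{poly}, the event that $|v_1|$ or $|\bar v_1|$ exceeds $n$ has probability $O(\ell^{-k})$ for every $k$. So $|D-\bar D|\le2e^{-cn}$ outside an event of probability $O(\ell^{-k})$, and \eqref{DD} follows from the $L^4$ bounds. In all other cases $\br\ell\le C\br U^5$, since $\rho\le C\br U$. Then \eqref{DD} follows from the $L^2$ bounds. As $\br\Phi\le C\br\ell\br U$, we obtain \eqref{D2}.

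Finally, $(\bar z_1,\bar S_1)$ has a density, so $\E^z\bar D^2>0$. This function of $z$ is lower semicontinuous by \eqref{modulus} and Fatou's lemma, so it is bounded away from zero on $\{|v|\le b\}$. Now use \eqref{DD}.
\end{proof}

\subsection{Construction of Lyapunov functions}

In the next three lemmas $\KK$ denotes a set $\{\Phi\le K,\ \|U\|\le b\}$, where first $b$ and then $K$ is chosen large. It is relatively compact in $N\setminus N_I$ and has non-empty interior. Let $\tau$ be the first integer $n\ge0$ with $U_n\in\KK$. The first lemma is a version of the construction in \cite{Bax,CZH,Ben}. The other two adapt Lamperti's method \cite{Lam} for chains with small drift.

\begin{lemma}\label{lem exp}
Suppose $\pm\lambda_j>0$ for all $j\in I$, with a common sign. There are $\gamma,\eps>0$ and $\vartheta<1$ such that $V=e^{\pm\gamma\Phi}(1+\eps\gamma H)$ satisfies $P_1V\le\vartheta V$ outside $\KK$. Also $P_1V$ is bounded on $\KK$.
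\end{lemma}

\begin{proof}
Let $\lambda=\min_{j\in I}|\lambda_j|$. For $\gamma\le1$, Proposition \ref{prop D} and $e^x\le1+x+x^2e^{|x|}$ give
\[
P_1V\le e^{\pm\gamma\Phi}\Bigl(1-\gamma\lambda+C_1\gamma\bigl(\eps+\gamma+\br\Phi^{-2}\bigr)H^{1-c}\Bigr).
\]
Choose $C_2$ with $2C_1H^{1-c}\le H/2+C_2$. Take $\eps=\lambda/(2C_2)$ and $\gamma=\min(1,\eps/2,1/\lambda)$. If $\br\Phi^{-2}\le\eps/2$, or if $\|U\|$ is large, the expression in parentheses is at most
$1-\gamma\lambda/2+\eps\gamma H/2\le(1-\gamma\lambda/2)(1+\eps\gamma H)$.
\end{proof}

For $\alpha\in\{\frac12,\frac32\}$ put $\phi(x)=\br x^\alpha$ and $J=\br\Phi^{\alpha-3}H$. For $|t|\le1$ we have $\br{\Phi+tD}^{\alpha-3}\le C\br\Phi^{\alpha-3}\br D^3$. So Taylor's formula and Proposition \ref{prop D} give
\begin{equation}\label{taylor}
(P_1-1)\phi(\Phi)=-\lambda_j\phi'(\Phi)+\tfrac12\phi''(\Phi)\E D^2+O(J),\qquad P_1J\le CH^{-c}J.
\end{equation}
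We choose $b$ so that $P_1J\le J/2$ when $\|U\|>b$.

\begin{lemma}\label{lem rec}
If $\lambda_j\ge0$ for all $j\in I$, then from any $U_0\notin N_I$ the chain $U_n$ visits $\KK$ infinitely often almost surely.
\end{lemma}

\begin{proof}
Take $\alpha=\frac12$ and $\Psi=\phi(\Phi)+BJ$ with $B$ large. For $\Phi\ge2$ we have $\phi'>0$ and $\phi''\le-c\br\Phi^{-3/2}$. For $\Phi<2$ we have $\br\Phi\le C\br U$, so the right side of the first formula in \eqref{taylor} is $O(J)$. Hence $P_1\Psi\le\Psi$ when $\|U\|>b$. When $\|U\|\le b$ and $\Phi>K$,
\[
(P_1-1)\Psi\le-c\Phi^{-3/2}+C\Phi^{-5/2}\le0.
\]
So $\Psi(U_{n\wedge\tau})$ is a positive supermartingale, and $\Phi(U_n)$ is bounded on $\{\tau=\infty\}$. On this event the chain visits some set $\{K<\Phi\le K',\|U\|\le b\}$ infinitely often. That set is relatively compact in $N^\circ$, so $P_1(\cdot,\KK)$ is bounded away from zero on it. Therefore $\PP(\tau=\infty)=0$, and the Markov property finishes the proof.
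\end{proof}

\begin{lemma}\label{lem null}
If $\lambda_j=0$ for some $j$, there is no stationary probability measure on $N^\circ$.
\end{lemma}

\begin{proof}
Take $I=\{j\}$, $\alpha=\frac32$ and $\Psi=\phi(\Phi)-BJ$ with $B$ large. Now $\phi''\ge c\br\Phi^{-1/2}$, and as before \eqref{taylor} gives $P_1\Psi\ge\Psi$ outside $\KK$. By Proposition \ref{prop D}, we also have $(P_1-1)(\Phi^2+BH)\le C$ everywhere. If $\E^U\tau<\infty$, this shows that $\Phi(U_{n\wedge\tau})$ is bounded in $L^2$. So $\phi(\Phi(U_{n\wedge\tau}))$ is uniformly integrable, and
\begin{equation}\label{null}
\Psi(U)\le\E^U\phi(\Phi(U_\tau))\le\sup_\KK\phi(\Phi)<\infty.
\end{equation}
Suppose there is a stationary probability measure on $N^\circ$. It charges $\KK$, so by Kac's formula some $U'\in\KK\cap N^\circ$ has a finite mean return time to $\KK$. Then $\E^U\tau<\infty$ for $P_1(U',\cdot)$-almost every $U$, and hence on a dense set. This contradicts \eqref{null}, since $\Psi\to\infty$ as $U$ approaches a point of $N_j$.
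\end{proof}

\subsection{Completion of the proof}

\noindent{\it Proof of (i).} Take $I=\{0,\pi\}$ in Lemma \ref{lem exp}. Since $V\ge c\rho^{-\gamma}H^{1/2}$, its sublevel sets are relatively compact in $N^\circ$. Harris' theorem applies to $P_1$, and its unique invariant measure is invariant for every $P_t$. The moments are finite since $V$ is integrable.

\medskip

\noindent{\it Proof of (ii).} Recurrence follows from Lemma \ref{lem rec} with $I=\{0,\pi\}$ and Proposition \ref{prop reg}. By \eqref{poly} the time averages of the laws of $U_t$ are tight in $N$ with bounded moments. Their limit points are stationary, so by Lemma \ref{lem null} they are carried by $N_0\cup N_\pi$.

\medskip

\noindent{\it Proof of (iii).} Let $\lambda_j<0$ and $I=\{j\}$, and let $\Omega_j$ be the event that $\rho(U_n)\to0$ exponentially fast. The function $V$ of Lemma \ref{lem exp} satisfies $c\rho^\gamma\le V\le C\rho^\gamma H^2$, and $V\ge e^{-\gamma K}$ on $\KK$. The process $\vartheta^{-n\wedge\tau}V(U_{n\wedge\tau})$ is a supermartingale. Thus $\Omega_j$ holds almost surely on $\{\tau=\infty\}$, and $\PP^U(\Omega_j)\ge\frac12$ on an open neighborhood $O_j$ of $N_j$. By Proposition \ref{prop reg}, $\PP^U(\Omega_j)>0$ for all $U\in N^\circ$.

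Let $\Omega$ and $O$ be the unions of these $\Omega_j$ and $O_j$. The chain visits infinitely often a compact set which meets no plane with a non-negative exponent. This is Lemma \ref{lem rec} if there is such a plane, and otherwise we can use $\{\|U\|\le b\}$. On this compact set the lower semicontinuous function $P_1(\cdot,O)$ is positive, so $\PP^U(\Omega)$ is bounded away from zero. Since $\PP^{U_n}(\Omega)\to1_\Omega$ almost surely, we get $\PP(\Omega)=1$.

To find the rate, return to $I=\{j\}$. The increments of $\Phi(U_n)$ are bounded in $L^2$, so the martingale part of $\Phi(U_n)$ is $o(n)$. By \eqref{expm}, $\br{U_n}=O(\sqrt{\log n})$ almost surely. So on $\Omega_j$ we have $\liminf\Phi(U_n)/n>0$, and by \eqref{D2} the conditional means of the increments tend to $-\lambda_j$. Hence $n^{-1}\log\rho(U_n)\to\lambda_j$. The oscillation of $\log\rho$ on $[n,n+1]$ is bounded in $L^2$, so it is $o(n)$ almost surely. Finally, $(\eta,p)-\bar v$ solves a stable linear ordinary differential equation with forcing $O(|\dot\theta|)$, so it tends to zero. This convergence also excludes a stationary probability measure on $N^\circ$. \qed

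\section{Proof of Theorem \ref{thm inv}}\label{pf inv}

\subsection{Growth near a saddle}\label{sec saddle}

Let $g$ be twice Dawson's integral, and let $G$ be its primitive:
\[
g(x)=2e^{-x^2}\int_0^xe^{t^2}dt,\qquad G(x)=\int_0^xg(t)\,dt.
\]
Then $xg(x)\ge0$, and
\begin{equation}\label{dawson}
g'+2xg=2,\qquad g(x)=x^{-1}+\tfrac12x^{-3}+\tfrac34x^{-5}+O(|x|^{-7})\quad\text{as }|x|\to\infty.
\end{equation}
It follows that $g$, $xg$ and $x(1-xg)$ are bounded, and that $G(x)-\log|x|$ is a $C^2$ function of $1/x$ near $1/x=0$. We use $G$ to smooth the logarithm of the unstable coordinate.

\begin{lemma}\label{lem saddle}
Let $K$ and $\alpha$ be It\^o processes, and let $(\varphi_1,\varphi_2)\ne0$ satisfy
\begin{equation}\label{normal}
d\varphi_1=(\varphi_2+b_0\varphi_1)\,dt,\qquad d\varphi_2=b_0\varphi_2\,dt+\varphi_1\,dK.
\end{equation}
Suppose that $dK+d\alpha-\alpha^2dt=b\,dt+\sigma\,dW$, where $b_0,b$ are adapted and $\sigma\ne0$ is constant. For a constant $k>0$ put $\beta=|\sigma|/\sqrt{2k}$, $X=(\varphi_2+\alpha\varphi_1)/\beta$ and $\Lambda=\log|\varphi_1|+G(X/\varphi_1)$. Then $\Lambda=\log|(\varphi_1,X)|+O(1)$, and
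\[
d\Lambda=\Bigl(k+b_0+O\bigl(|\alpha-k|+\beta+|b|/\beta\bigr)\Bigr)dt+O(\sqrt k)\,dW,
\]
with absolute implied constants.
\end{lemma}

\begin{proof}
The function $\Lambda$ extends to a $C^2$ function of $(\varphi_1,X)\ne0$, and $\Lambda-\log|(\varphi_1,X)|$ is homogeneous of degree zero. So It\^o's formula applies, and by continuity it suffices to compute its coefficients where $\varphi_1\ne0$. There $x=X/\varphi_1$ satisfies
\[
dx=(2\alpha x-\beta x^2+b/\beta)\,dt\pm\sqrt{2k}\,dW,\qquad d\log|\varphi_1|=(\beta x-\alpha+b_0)\,dt.
\]
By \eqref{dawson}, the drift of $\Lambda$ is $k+b_0+(\alpha-k)(2xg-1)+\beta x(1-xg)+bg/\beta$.
\end{proof}

The lemma applies to the nonlinear system. Let $\sg=\pm1$. While $\sg\cos\theta\ge0$, put $\varphi_1=\sg y$ and $\varphi_2=w+\zeta_2\varphi_1$. Then \eqref{sde} gives \eqref{normal} with
\begin{equation}\label{reduce}
b_0=b_1-\zeta_2,\qquad dK=(\zeta_2^2-\sg\kappa^2+b_2)\,dt+\sg\,dp,
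\end{equation}
where $b_1=(|\cos\theta|-m)\dot\theta/\varphi_1$ and $b_2=-2R\zeta_2\varphi_1\dot\theta-b_1w/\varphi_1-R\dot\theta^2|\cos\theta|$. Since $|\cos\theta|-m=O(y^2)$,
\begin{equation}\label{b12}
|b_1|+|b_2|\le C(y^2+\dot\theta^2).
\end{equation}
For the linear system the same formulas hold with $(\varphi_1,\varphi_2)=(\varphi,\dot\varphi+\zeta_2\varphi)$, $p=\dot{\bar\eta}$ and $b_1=b_2=0$.

\subsection{Small forcing}

Take $\sg=-1$, $k=\sqrt{\kappa^2+\zeta_2^2}$ and $\alpha=k+\xi$, where
\[
\xi=(1-\gamma)p+\frac{\gamma\chi^2}{2k}\eta,\qquad\gamma=\frac{4k^2}{4k^2+4k\zeta_1+\chi^2}.
\]
This choice cancels the terms in $dK+d\alpha-\alpha^2dt$ which are linear in $v$, and leaves
\[
b=b_2-\xi^2+2k(1-\gamma)Ry\dot\theta,\qquad\sigma=-\gamma\nu.
\]
For $\nu\le1$, Lemma \ref{lem saddle} and $|\xi|\le\nu+\xi^2/\nu$ give a function $\Lambda$ on $N^\circ\cap\{\cos\theta<0\}$ with
\begin{equation}\label{Linv}
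\LL\Lambda=k-\zeta_2+O\bigl(\nu+(\|U\|^2+y^2)/\nu\bigr).
\end{equation}
The constants are uniform for bounded $\zeta_1,\zeta_2$. For the linear system $b=-\xi^2$, and the error is $O(\nu+|\bar v|^2/\nu)$. In that case $\Lambda_t/t\to\lambda_\pi$, and the stationary mean of $|\bar v|^2$ is $O(\nu^2/\zeta_1)$. This proves (i).

\subsection{Small pendulum damping}

\begin{lemma}\label{lem furst}
If $\zeta_2=0$ then $\lambda_\pi>0$.
\end{lemma}

\begin{proof}
This is a statement of Furstenberg type, and we give a short proof. Suppose $\lambda_\pi\le0$, and start $\bar z$ from $\Pi_\pi$. By \eqref{poisson}, $\bar S_n-n\lambda_\pi+f_\pi(\bar z_n)$ is a martingale with stationary ergodic increments. Their variance is finite, and it is positive since $(\bar z_1,\bar S_1)$ has a density given $\bar z_0$. The martingale central limit theorem \cite{Bil} gives $\liminf\PP(\bar S_n\le-\sqrt n)>0$.

On the other hand, the solution matrix of \eqref{lin} has determinant one. So the average of $e^{-2\bar S_n}$ over the initial angle equals $1$. If $\bar v_0$ is stationary and $\bar\psi_0$ is independent and uniform, we get $\PP(\bar S_n\le-\sqrt n)\le e^{-2\sqrt n}$. This is a contradiction, since $\Pi_\pi$ is absolutely continuous with respect to this initial law.
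\end{proof}

If (ii) fails, then $\lambda_\pi\le0$ along a sequence with $\zeta_2\to0$ and $\nu\to\nu_\infty\in[0,\infty]$. The case $\nu_\infty=0$ is excluded by (i).

Suppose $0<\nu_\infty<\infty$. The measures $\Pi_\pi$ have Gaussian $v$ marginals with bounded variances, so they are tight. Every limit point is stationary for the limiting equation. By uniqueness, $\lambda_\pi=\int Q_\pi d\Pi_\pi$ converges to the exponent of that equation, which is positive by Lemma \ref{lem furst}.

Suppose $\nu_\infty=\infty$. In the time variable $\nu^{2/3}t$, the function $x=e^{\zeta_2t}\varphi$ satisfies
\[
x''=(\epsilon+\dot B)x,\qquad\epsilon=\nu^{-4/3}\bigl(\kappa^2+\zeta_2^2+\chi^2\bar\eta+2\zeta_1\dot{\bar\eta}\bigr),
\]
where $B$ is a standard Wiener process. The stationary mean of $|\epsilon|$ is $O(\nu^{-1/3})$. The term $\epsilon$ changes the drifts of the polar angle of $(x,x')$ and of $\log|(x,x')|$ by at most $|\epsilon|$. So the stationary law of the angle converges to the unique stationary law of the angle for $x''=\dot Bx$. Hence $\nu^{-2/3}(\lambda_\pi+\zeta_2)$ converges to the Lyapunov exponent of $x''=\dot Bx$, which is positive \cite{PW}. This proves (ii).

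\subsection{Rapid vibration}

After the rescaling, the stationary process $\dot{\bar\eta}$ has the law of $u(t/\eps)$, where $u$ is a fixed ergodic Gaussian process with mean $0$ and variance $\sigma^2=\nu^2/4\zeta_1$. Put $q=\dot\varphi-\sg u\varphi$, as in \eqref{Y}. Then
\[
\dot\varphi=q+\sg u\varphi,\qquad\dot q=-(2\zeta_2+\sg u)(q+\sg u\varphi)-\sg\kappa^2\varphi .
\]
Write $B(u(t/\eps))$ for the matrix of this system, $M_t$ for its solution matrix, and $\bar B=\E B(u(0))$. Then $\bar B$ is the matrix of $\ddot\varphi+2\zeta_2\dot\varphi+(\sigma^2+\sg\kappa^2)\varphi=0$. Since $\sigma^2>\kappa^2$, we can fix $T$ with $\|e^{T\bar B}\|<1$ for both values of $\sg$.

By the ergodic theorem, almost surely $\int_0^t(B-\bar B)\,ds\to0$ uniformly on $[0,T]$ as $\eps\to0$, while $\int_0^T\|B\|\,ds$ stays bounded. Integration by parts and Gronwall's inequality give $M_T\to e^{T\bar B}$. Also $|\log\|M_T\||\le\int_0^T\|B\|\,ds$ is bounded in $L^2$. So $\E\log\|M_T\|<0$ for small $\eps$. By submultiplicativity and the ergodic theorem, $\lambda_j\le T^{-1}\E\log\|M_T\|$. This proves (iii). \qed

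\section{Proof of Theorem \ref{thm abs}}\label{pf abs}

In this section $0\le\zeta_1\le\chi/2$, and all estimates are uniform in $\zeta_1$. Take $I=\{0,\pi\}$, so that $\rho^2$ is comparable to $y^2+\dot\theta^2$. Put
\[
T=4\pi/\chi,\qquad A_t=(1+E(U_t))^{1/2},\qquad A=A_0,\qquad\mathcal B=\Bigl\{\int_0^T\dot\theta^2dt\ge A^{1/5}\Bigr\}.
\]
We will show that at high energy either $\mathcal B$ is likely, so that energy is dissipated, or $\log\rho$ increases on average by $c\sqrt A$. The notation $o(1)$ refers to $A\to\infty$ and is uniform in $U_0\in N^\circ$.

By \eqref{energy}, $dA_t=O(A_t)\,dt+O(1)\,dW$. Hence
\begin{equation}\label{Abound}
\bigl\|\sup_{t\le T}A_t\bigr\|_k\le C_kA,\qquad\PP\bigl(\inf_{t\le T}A_t<c_1A\bigr)=o(1)
\end{equation}
for some $c_1>0$. From \eqref{sde},
\[
d(\sqrt m\,\dot\theta)=m^{-1/2}\bigl[\bigl(-2\zeta_2\dot\theta+(a-\kappa^2)y\bigr)dt+\nu y\,dW\bigr].
\]
So $\frac12\log(Ay^2+m\dot\theta^2)$ has drift $O(\sqrt A+A_t/\sqrt A)$ and a bounded diffusion coefficient. It differs from $\log\rho$ by $O(1+\log A)$. This gives the crude bound
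\begin{equation}\label{crude}
\Bigl\|\sup_{s,t\le T}|\log\rho(U_t)-\log\rho(U_s)|\Bigr\|_k\le C_k\sqrt A.
\end{equation}

\subsection{Instability at high energy}

Let $a_0(t)$ be the acceleration of the unforced oscillator \eqref{bareta} with initial position $\eta(0)$ and velocity $p(0)$. On $[0,T]$ we have $|a_0|+|\dot a_0|\le CA$, and by \eqref{sde}
\begin{equation}\label{a0}
|a(t)-a_0(t)|\le C\Bigl(|\dot\theta(t)|+\int_0^t|\dot\theta|\,ds+\sup_{s\le T}|W(s)|\Bigr).
\end{equation}
If $A$ is large and $|\dot\theta(0)|<A^{3/4}$, then $a_0$ is a damped sinusoid with amplitude comparable to $A$, and $[0,T]$ contains a full period. In this case let $\tau$ be the first time at which $\cos\theta=0$, or $\int_0^t\dot\theta^2ds=A^{1/5}$, or $t=T$. If $|\dot\theta(0)|\ge A^{3/4}$, let $\tau=0$.

\begin{lemma}\label{lem tau}
$\PP(\tau<T)\le\PP(\mathcal B)+o(1)$.
\end{lemma}

\begin{proof}
Outside an event of probability $o(1)$, both $W$ and $\int y\,dW$ are bounded by $A^{1/5}$ on $[0,T]$. Suppose this holds, that $\mathcal B$ fails, and that $A$ is large. By \eqref{sde} and \eqref{a0},
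\begin{equation}\label{w}
w(t)=w(0)+\int_0^ta_0y\,ds+O(A^{1/5}),\qquad t\le T.
\end{equation}
If $|\dot\theta(0)|\ge A^{3/4}$, then $|w|\ge cA^{3/4}$ for a time $cA^{-1/4}$. This gives $\int\dot\theta^2\ge cA^{5/4}$, a contradiction.

Now suppose $\cos\theta$ vanishes at some time in $[0,T]$, and put $h=A^{-1/5}$. By the Cauchy--Schwarz inequality, $\theta$ moves by at most $1$ in time $h$. So $|y|\ge\frac12$ on an interval of length $h$. This interval contains one of length $h/4$ on which $|a_0|\ge cAh$. By \eqref{w}, values of $w$ in the first and last thirds of the latter interval differ by at least $cAh^2=cA^{3/5}$. So $|w|\ge cA^{3/5}$ throughout one of these thirds. This gives $\int\dot\theta^2\ge cA$, again a contradiction. Hence $\tau=T$.
\end{proof}

\begin{proposition}\label{prop high}
For all sufficiently large $A$,
\[
\E\bigl[\log\rho(U_T)-\log\rho(U_0)\bigr]\ge\sqrt A\,\bigl(c-C\,\PP(\mathcal B)\bigr).
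\]
\end{proposition}

\begin{proof}
Choose $\sg$ with $\sg\cos\theta(0)\ge0$. Up to time $\tau$ we have \eqref{normal} with $dK=(\sg a_0+b)\,dt+\sg\nu\,dW$. By (\ref{reduce},\ref{b12},\ref{a0}),
\begin{equation}\label{bint}
\E\int_0^\tau(|b|+|b_0|)\,dt\le CA^{1/5}.
\end{equation}
Fix a small $\delta>0$. Divide $[0,T]$ into $O(\delta^{-2})$ equal intervals, on each of which $a_0$ varies by at most $\delta^2A$. There are two kinds of interval.

Suppose $k^2:=\min\sg a_0\ge\delta^2A$ on the interval. Solve $\dot\alpha=\alpha^2-\sg a_0$ backwards, from the value $k$ at the right endpoint. The solution is non-random, and it stays between $k$ and $\max\sqrt{\sg a_0}\le k+\delta\sqrt A$. We use the process $\Lambda$ of Lemma \ref{lem saddle}, in which $\beta$ is of order $A^{-1/4}$.

On the other intervals, put $k^2=\max(-\min\sg a_0,\delta^2A)$. Then $\sg a_0\le2\delta^2A$ and $|k^2+\sg a_0|\le3\delta^2A$. We use $\Lambda=\frac12\log(k^2\varphi_1^2+\varphi_2^2)$, whose drift is
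\[
b_0+(k^2+\sg a_0+b)\frac{\varphi_1\varphi_2}{k^2\varphi_1^2+\varphi_2^2}+O(k^{-2}).
\]

In both cases $|\Lambda-\log\rho|\le C_\delta\log A$, the diffusion coefficient of $\Lambda$ is bounded, and the drift is at least
\[
\sqrt{(\sg a_0)^+}-C\delta\sqrt A-C_\delta\bigl(1+|b_0|+A^{1/4}|b|\bigr).
\]
We stop at $\tau$, take expectations, and sum over the intervals. Unless $\tau\equiv0$, we have $\int_0^T\sqrt{(\sg a_0)^+}\,dt\ge c\sqrt A$. So by \eqref{bint},
\[
\E\bigl[\log\rho(U_\tau)-\log\rho(U_0)\bigr]\ge c\sqrt A\,\PP(\tau=T)-C\delta\sqrt A-C_\delta A^{9/20}.
\]
By \eqref{crude}, the interval $[\tau,T]$ contributes at least $-C\sqrt A\,\PP(\tau<T)^{1/2}$. Now use $\PP(\tau<T)^{1/2}\le\delta+\delta^{-1}\PP(\tau<T)$, choose $\delta$ small, and apply Lemma \ref{lem tau}.
\end{proof}

\subsection{A Lyapunov function uniform in the damping}

Define $V(U)=(1+E)^{6/5}-\log\rho+C_0$, with $C_0$ so large that $V\ge1+\frac12(1+E)^{6/5}$. Its sublevel sets are compact in $N^\circ$. By \eqref{energy},
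\[
dA_t^{12/5}\le A_t^{2/5}(C-c\,\dot\theta^2)\,dt+\tfrac65\nu A_t^{2/5}\dot\eta\,dW.
\]
Let $\mathcal B'=\mathcal B\cap\{\inf_{t\le T}A_t\ge c_1A\}$. Then $V(U_T)-V(U_0)\le\Delta_1$, where
\[
\Delta_1=C\int_0^TA_t^{2/5}dt+\tfrac65\nu\int_0^TA_t^{2/5}\dot\eta\,dW-cA^{3/5}1_{\mathcal B'}-\log\frac{\rho(U_T)}{\rho(U_0)}.
\]
The power $6/5$ is chosen so that the input $A^{2/5}$ is smaller than $\sqrt A$ and the dissipation $A^{3/5}$ is larger. By Proposition \ref{prop high}, \eqref{Abound} and \eqref{crude}, for all $U_0\in N^\circ$ we have
\[
\E\Delta_1\le C-c\sqrt A,\qquad\|\Delta_1\|_k\le C_kA^{7/5}.
\]
Adding $n$ consecutive such terms gives $V(U_{nT})-V(U_0)\le\Delta$, with
\[
\|\Delta\|_k\le C_{k,n}A^{7/5},\qquad\E\Delta\le\Theta(U_0):=Cn-c\sum_{i=0}^{n-1}\E\sqrt{A_{iT}}.
\]
The function $\Theta$ is defined on all of $N$. By Fatou's lemma it is upper semicontinuous in $(U_0,\zeta_1)$.

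Suppose $U_0\in N_0\cup N_\pi$ and $\zeta_1\le1/(nT)$. For $T\le t\le nT$, the variable $\eta(t)$ is Gaussian with variance at least $ct$, so $\E\sqrt{A_t}\ge ct^{1/4}$. Hence we can fix $n$ such that $\Theta\le Cn-cn^{5/4}\le-2$ on both planes. Put $\zeta_1^*=\min(\chi/2,1/(nT))$.

For an integer $k\ge2$, the binomial theorem and $V\ge cA^{12/5}$ give
\[
P_{nT}V^k\le\E(V+\Delta)^k\le V^k+V^{k-1}\bigl(k\Theta+C_kA^{14/5}/V\bigr).
\]
Since $\Theta\le C-c\sqrt A$ and $A^{14/5}/V\le CA^{2/5}$, the last factor is at most $-1$ once $A$ exceeds a constant depending on $k$. For $A$ below that constant it is also at most $-1$ when $\rho$ is small. Indeed $V$ is then large, and $\Theta\le-1$ by semicontinuity and compactness. The remaining set is relatively compact in $N^\circ$. Therefore
\[
P_{nT}V^k\le V^k-V^{k-1}+C_k\qquad\text{on }N^\circ,\text{ for all }\zeta_1\in[0,\zeta_1^*].
\]
The Krylov--Bogolyubov argument gives an invariant probability measure $\mu$ for $P_{nT}$ on $N^\circ$, with $\int V^{k-1}d\mu\le C_k$ for every $k$. By Doob's theorem it is unique, so it is invariant for every $P_t$. The convergence follows from Proposition \ref{prop reg}. \qed

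\section{Proof of Theorem \ref{thm sat}}\label{pf sat}

Fix $\delta\le1$. Since $\nu/\zeta_1=O(\sqrt\eps)$, Theorem \ref{thm inv}(i) gives $\lambda_\pi>0$ for small $\eps$. So $\mu$ exists exactly when $\lambda_0>0$, and statements about $\mu$ below refer to those $\eps$.

We will use the following fact. If $h\in C^2(N^\circ)$, $\LL h\in L^1(\mu)$, and the diffusion coefficient of $h$ is in $L^2(\mu)$, then $\int\LL h\,d\mu=0$. Indeed, for the stationary process, $(h(U_t)-h(U_0))/t$ tends to $0$ in probability, and to $\int\LL h\,d\mu$ by the ergodic theorem.

\subsection{Concentration near the hanging position}

\begin{lemma}\label{lem conc}
For each $k$ and all small $\eps$, we have $\int E^k\,d\mu\le C_{k,\delta}\,\eps^{2k}$.
\end{lemma}

\begin{proof}
Constants may depend on $\delta$. Put $n=\|U\|^2+y^2$. From \eqref{sde},
\[
\LL(\eta p)\le C(\dot\eta^2+\dot\theta^2)-\tfrac12\chi^2\eta^2,\qquad\LL(yw)\le C\|U\|^2-\tfrac12\kappa^2y^2.
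\]
Choose $c_2$ and then $c_1$ small, and put $F=E+c_1\eps(\eta p+c_2yw)$. Then $F$ is comparable to $E$, we have $\LL F\le C\eps^3-c\eps n$, and the squared diffusion coefficient of $F$ is at most $C\eps^3F$. Integrating $\LL F^{k+1}$ gives
\begin{equation}\label{Fk}
\int F^kn\,d\mu\le C_k\eps^2\int F^k\,d\mu,\qquad k=0,1,2,\ldots
\end{equation}
Let $B=\{\cos\theta\le-\sqrt3/2,\ \|U\|\le1\}$. We have $F\le C$ on $B$ and $F\le Cn$ off $B$. So by induction $\int F^kd\mu\le C_k(\eps^{2k}+\mu(B))$.

Let $h(\theta)\in[0,1]$ be smooth, equal to $1$ when $\cos\theta\le-\sqrt3/2$, and equal to $0$ when $\cos\theta\ge-1/2$. Take $\Lambda$ from \eqref{Linv}. On the support of $h'$ we have $|y|\ge\frac12$, so $|h'\dot\theta\Lambda|\le Cn/\nu$. Thus for small $\eps$,
\[
\LL(h\Lambda)\ge\tfrac12\kappa h-C\nu^{-1}n\,1_{\{\cos\theta<0\}}.
\]
Since $F\ge c$ when $\cos\theta<0$, integration and \eqref{Fk} give
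\[
\mu(B)\le C_k\nu^{-1}\int F^kn\,d\mu\le C_k\sqrt\eps\,\bigl(\eps^{2k}+\mu(B)\bigr).
\]
Hence $\mu(B)\le\eps^{2k}$ for small $\eps$.
\end{proof}

\subsection{Averaging}

Introduce the complex amplitudes $\alpha=(\eta-ip/\chi)/\eps$ and $re^{i\phi}=(y-iw/\kappa)/\eps$. Since $\chi=2\kappa$, equation \eqref{sde} becomes
\begin{equation}\label{amp}
\begin{split}
d\alpha&=\Bigl(2i\kappa\alpha-\eps\delta(\alpha-\bar\alpha)+\tfrac14i\eps R\kappa r^2(e^{2i\phi}-e^{-2i\phi})+\mathcal R_1\Bigr)dt-\frac{i\nu}{2\kappa\eps}\,dW,\\
d(\log r+i\phi)&=\Bigl(i\kappa-\eps(1-e^{-2i\phi})+i\eps\kappa(\alpha+\bar\alpha)(1+e^{-2i\phi})+\mathcal R_2\Bigr)dt+O(\nu)\,dW,
\end{split}
\end{equation}
where $|\mathcal R_1|+|\mathcal R_2|\le C\eps^2(1+E/\eps^2)^2$ on all of $N^\circ$. By Lemma \ref{lem conc}, the laws of $(\alpha,r,\phi)$ under $\mu$ have bounded moments of all orders. Let $\bar\mu$ be a limit point as $\eps\to0$. Passing to the limit in $\int\LL h\,d\mu=0$ shows that $\bar\mu$ is invariant under the rotations $(\alpha,\phi)\mapsto(e^{2it}\alpha,\phi+t)$. These rotations preserve
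\[
\omega=X+iY=i\kappa\alpha e^{-2i\phi}\qquad\text{and}\qquad Z=\tfrac14R\kappa^2r^2.
\]

Let $h(X,Y,Z)$ be smooth, with derivatives of polynomial growth. Then $\LL h$ has no term of order one. By \eqref{amp}, the average over the rotations of its term of order $\eps$ is $\eps\bar\LL h$, where
\[
\bar\LL=(2Y^2-Z-\delta X)\partial_X-(2X+\delta)Y\partial_Y+2(X-1)Z\partial_Z+D(\partial_X^2+\partial_Y^2),\qquad D=\frac{2s^2\delta}\pi .
\]
The corresponding average for $\LL\log r$ is $\eps(X-1)$. Dividing by $\eps$ and passing to the limit, we get
\begin{equation}\label{barL}
\int\bar\LL h\,d\bar\mu=0
\end{equation}
and, along the chosen sequence,
\begin{equation}\label{int}
\int X\,d\bar\mu=1,\qquad\frac{\kappa\mathcal A}\eps\to\int|\omega|\,d\bar\mu.
\end{equation}

For the linear system at $N_0$, with $(y,w)$ replaced by $(\varphi,\dot\varphi)$, equations \eqref{amp} hold without the term in $r^2$. The same argument applies to the stationary law of $(\alpha,\phi)$. It gives limit points $\bar\mu$, which we regard as measures carried by $\{Z=0\}$. They satisfy \eqref{barL} and
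\begin{equation}\label{bdy}
\frac{\lambda_0}\eps\to\int X\,d\bar\mu-1,\qquad\int|\omega|\,d\bar\mu=s.
\end{equation}
The last equality holds because the single mode value of $\kappa\mathcal A/\eps$ is $s$.

\subsection{Phase locking}

\begin{lemma}\label{lem lock}
As $\delta\to0$, we have $\int(|\omega|-X)\,d\bar\mu\to0$, uniformly over probability measures $\bar\mu$ on $\{Z\ge0\}$ which have moments of all orders and satisfy \eqref{barL}.
\end{lemma}

\begin{proof}
All integrals are against $\bar\mu$, and constants do not depend on $\delta$. For $\mathcal N=|\omega|^2+Z$ we have
\[
\bar\LL\mathcal N=4D-2\delta|\omega|^2-2Z,\qquad\bar\LL\mathcal N^2\le16D\mathcal N-4\delta\mathcal N^2.
\]
Hence $\int Z\le C\delta$ and $\int\mathcal N^2\le C$. Taking $h=X$ gives $2\int Y^2=\int Z+\delta\int X\le C\delta$.

It remains to show that $X$ is rarely negative. Fix $k>0$ and let $\delta\le2k$. Choose a smooth $h_0(X)\in[0,1]$, equal to $1$ for $X\le-3k$ and to $0$ for $X\ge-2k$. Use the test function $h_0(X)G(x)$, where $x=Y\sqrt{k/D}$ and $G$ is as in Section \ref{sec saddle}. For $X\le-2k$, \eqref{dawson} gives
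\[
\bigl(-(2X+\delta)Y\partial_Y+D\partial_Y^2\bigr)G(x)\ge k(2xg+g')=2k.
\]
Also $|G(x)|\le C_k(1+\log\delta^{-1}+|Y|)$. So \eqref{barL} gives
\[
2k\,\bar\mu(X\le-3k)\le C_k\int(Y^2+Z+\delta)\bigl(1+\log\delta^{-1}+|Y|\bigr)\le C_k\sqrt\delta,
\]
where we used $\int\mathcal N|Y|\le C\sqrt\delta$. Since $0\le|\omega|-X\le|Y|+2X^-$, $\int X^2\le C$, and $k$ is arbitrary, the lemma follows.
\end{proof}

Write $o(1)$ for a quantity which vanishes in the iterated limit of Theorem \ref{thm sat}. By \eqref{bdy} and Lemma \ref{lem lock}, $\lambda_0/\eps=s-1+o(1)$. If $\lambda_0\le0$, then $s\le1+o(1)$ and $\kappa\mathcal A/\eps=s$. If $\lambda_0>0$, then $s\ge1-o(1)$, and \eqref{int} with Lemma \ref{lem lock} gives $\kappa\mathcal A/\eps=1+o(1)$. In both cases $\kappa\mathcal A/\eps=\min(s,1)+o(1)$. \qed

\end{document}
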